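\documentclass[12pt]{article}
\usepackage[onehalfspacing]{setspace}
\usepackage{natbib}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\CT}{\textsf{CT}}
\newcommand{\CF}{\textsf{CF}}
\newcommand{\PF}{\textsf{PF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{More Checking Can Keep Errors Alive\\ in Cumulative Knowledge Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a cumulative knowledge process, each new result builds on an earlier one, is wrong with probability $\eps$, and with probability $p$ is checked together with its $k$ nearest ancestors. Brandenberger, Marcussen, Mossel and Sudan conjectured that error elimination is monotone in the checking parameters. We disprove this conjecture. For every $\eps\in(0,1)$ and every $k\geq3$, there is a bounded nondecreasing attachment function under which errors survive for low $p$, are eliminated for intermediate $p$, and survive again for all $p<1$ close to one. We identify both thresholds in a limit. Under uniform attachment, by contrast, monotonicity holds. For the original preferential attachment model, we show that checks of depth three can eliminate all errors, which determines the smallest sufficient depth in the simple process.
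\end{abstract}

\section{Introduction}

Theorems rest on earlier theorems, and software rests on earlier libraries. A mistake therefore affects everything that is later built on it. Mistakes are often found by those who use a result, so the attention a result receives determines both how far an error spreads and how soon it is exposed.

\cite{BMMS} model this as a \textit{cumulative knowledge process}. A tree of results grows by preferential attachment. Each new node is faulty with probability $\eps$. With probability $p$ it is checked along with its $k$ nearest ancestors, and if a fault or an earlier retraction is found, the path leading to it is retracted. Errors are \textit{eliminated} if every faulty node and all its descendants are eventually retracted. \cite{BrMMS} extend the model to general attachment functions, several parents and adversarial nodes, and prove that sufficiently frequent and deep checks eliminate errors.

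It is natural to expect that more checking can only help. \cite{BrMMS} prove this for the \textit{simple} process on trees, in which there is one initial fault and no later ones. They conjecture it for all cumulative knowledge processes: if $(p,k)$ eliminates errors, so does every $(p',k')$ with $p'\geq p$ and $k'\geq k$, all other features being fixed.

Our main result, Proposition \ref{prop-main}, shows that the conjecture is false. It fails on trees, without an adversary, for every error probability $\eps\in(0,1)$ and every depth $k\geq3$. The attachment function takes three values and is regular in the sense of \cite{BrMMS}. As $p$ rises, errors first survive, are then eliminated, and then survive again. In particular, there need not be a single critical checking probability.

The reason is that a faulty node which escapes its own check makes its parent more visible. This attracts further nodes to the parent, and some of them check it. When faulty nodes are nearly always caught at birth, a false result with a single follow-up stays obscure for longer, relative to the speed at which its consequences multiply.

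We complement this with two positive results. First, if visibility does not depend on degree, elimination on trees is monotone in both $p$ and $k$ for every $\eps$. Second, we settle how deep checks must be under the original rule $a(d)=d+1$. For the simple process, the current version of \cite{BMMS} proves elimination for $k\geq5$ and $p\geq6/7$, and survival for $k=2$ and all $p<1$. \cite{BrMMS} obtain elimination at $k=3$ when the number $M$ of parents satisfies $\E[1/M]\leq1/2$, which excludes trees. We prove that $k=3$ suffices on trees, for every $\eps<1$.

Our methods build on earlier ones. Potentials that grow exponentially with the distance to a detectable error are due to \cite{BMMS}, as is the use of a node with a single child as a bottleneck for checks. We replace the constant factor per level by one that depends on the children of each ancestor. The race between growth and retraction is related to the birth-and-assassination process of \cite{AK}; see also \cite{Bordenave}. The continuous-time representation of degree-dependent attachment is standard \citep{RTV}.

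Section \ref{model} describes the process. Section \ref{conditions} gives conditions for survival and for elimination, and Section \ref{main} combines them. Section \ref{discussion} treats uniform and preferential attachment, and Section \ref{conclusions} lists what remains open. The Appendix contains the proofs.

\section{The Model}\label{model}

\noindent\textbf{Knowledge.} The state is a rooted tree. Each node is labeled \CT{} (conditionally true), \CF{} (conditionally false) or \PF{} (proclaimed false). A node is \textit{live} if it is not \PF{}, and \textit{removing} it means relabeling it \PF{}. The \textit{degree} of a node is its number of live children. The initial tree is a single \CT{} node.

\bigskip
\noindent\textbf{Growth and Checks.} Fix $\eps,p\in(0,1)$, an integer $k\geq2$, and an attachment function $a$ that is \textit{regular}: positive, nondecreasing, and with bounded increments. Only ratios of its values matter, so the normalization $a(0)\geq1$ of \cite{BrMMS} can always be arranged.

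At each step a live node is chosen with probability proportional to $a$ of its degree. It receives a child $v_0$, labeled \CF{} with probability $\eps$ and \CT{} otherwise. With probability $p$, the node $v_0$ and its ancestors $v_1,\dots,v_k$, as far as they exist, are inspected in this order. If $v_j$ is the first one not labeled \CT{}, the check \textit{succeeds} and $v_0,\dots,v_j$ all become \PF{}.

\bigskip
\noindent\textbf{Errors.} The \textit{family} of a node born \CF{} consists of that node and its descendants. A family \textit{dies} when it has no live node. Errors are \textit{eliminated} if almost surely every family dies, and they \textit{survive} otherwise. The \textit{simple} process has $\eps=0$ and starts from a \CF{} node, so it consists of one family.

A live node of a family is a \textit{head} if it is \CF{} or has a \PF{} parent. For a live node $v$ of a family, let $x_0,x_1,\dots,x_\ell=v$ be the path from the nearest head at or above $v$. We call $\ell$ the \textit{depth} of $v$ and $(x_0,\dots,x_{\ell-1})$ its \textit{support}. Define the \textit{reach} of a check as $h=k-1$. A check by a new \CT{} child of $v$ has the following properties.
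\begin{enumerate}[(R1)]
\item It succeeds if $v$ has depth less than $h$.
\item It fails if $v$ and its $h$ nearest ancestors are all \CT{}.
\item If it succeeds, it removes exactly the new child, $v$, and the support of $v$.
\end{enumerate}
In particular, a \CT{} child is never removed before its parent.

\bigskip
\noindent\textbf{Continuous Time.} Let each live node of degree $d$ receive children at rate $a(d)/(1-p\eps)$. The jump chain is the process above, and there is no explosion since the total rate is at most linear in the number of nodes. A \CF{} child that is checked is removed at once and changes nothing else, so we ignore it. We call the other arrivals \textit{hits}. Put
\begin{equation}\label{alphakappa}
\alpha=\alpha(p)=\frac{1-\eps}{1-p\eps},\qquad \kappa=\kappa(p)=p\,\alpha(p).
\end{equation}
A node of degree $d$ is hit at rate $a(d)$. A hit is a checked \CT{} child with probability $\kappa$, an unchecked \CT{} child with probability $\alpha-\kappa$, and an unchecked \CF{} child with probability $1-\alpha$. Both $\alpha$ and $\kappa$ are strictly increasing in $p$.

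Let $N(v)$ be the number of hits that $v$ has received. A live node with $N(v)=0$ is \textit{fresh}. A fresh node can be removed only by its own first hit.

Checks that start in a family never leave it, and checks that start outside never enter it. Hence all families evolve autonomously and have the same law. There are countably many, and almost surely at least one. So errors are eliminated if and only if the family of a single fresh \CF{} node dies almost surely.

\bigskip
\noindent\textbf{Remarks on the Assumptions.} This is the model of \cite{BrMMS} with one parent per node and no adversary, and with the checking rule of \cite{BMMS}. \cite{BrMMS} also consider breadth-first checks that stop at the first head among $v_0,\dots,v_k$. On trees, these satisfy (R1)--(R3) with $h=k$. Propositions \ref{prop-survival}--\ref{prop-three} hold for that rule as well, with the same proofs.

\section{Survival and Elimination of Errors}\label{conditions}

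In this section and the next, the attachment function is
\begin{equation}\label{three}
a(0)=\delta,\qquad a(1)=1,\qquad a(d)=\beta/\delta\quad(d\geq2),
\end{equation}
where $\beta>0$ and $0<\delta\leq\min\{1,\beta\}$. A result is hard to find until someone has used it, and becomes prominent once it has been used twice. The function is bounded and regular.

\begin{prop}\label{prop-survival}
Under \eqref{three}, errors survive if either of the following holds:
\begin{enumerate}[i.]
\item $\alpha\beta\geq(h+\delta)(h+2\delta)(h+1+\delta)$;
\item $\displaystyle\sum_{n\geq1}n\,\kappa(1-\kappa)^n\prod_{i=1}^n(1+i\delta)^{-1}>1$.
\end{enumerate}
\end{prop}

Condition (ii) describes the obvious way for errors to persist. A head has about $(1-\kappa)/\kappa$ children before it is removed, and each of them is then a head. For small $\delta$, this number exceeds one when $\kappa<1/2$.

Condition (i) describes a second way. A path of $h$ nodes of degree one hides the error from all checks that start below it, until one of these nodes is hit. This happens at rate $h$. Meanwhile the hidden nodes multiply, for small $\delta$ at roughly the rate $g$ solving $g^2(g+1)=\alpha\beta$. If $g>h$, one such path produces infinitely many others in expectation.

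The next result shows that, for small $\delta$, these are the only two obstacles to elimination.

\begin{prop}\label{prop-elimination}
Let $h\geq2$, and fix $\beta>0$, $\bar\alpha>0$ and $\underline\kappa$ such that $\bar\alpha\beta<h^2(h+1)$ and $\underline\kappa>1/2$. There is $\delta_0>0$ such that, under \eqref{three} with $\delta<\delta_0$, errors are eliminated whenever $\alpha\leq\bar\alpha$ and $\kappa\geq\underline\kappa$.
\end{prop}

\section{The Effect of More Checking}\label{main}

Raising $p$ raises $\kappa$, which closes the first route to survival. It also raises $\alpha$, which opens the second.

\begin{prop}\label{prop-main}
Let $k\geq3$ and $\eps\in(0,1)$. Put $\underline p=1/(2-\eps)$, choose any $\bar p\in(\underline p,1)$, and set
\[
\beta=h^2(h+1)\,\frac{1-\bar p\eps}{1-\eps}.
\]
For every $\gamma>0$ there is $\delta_0>0$ such that, under \eqref{three} with $\delta<\delta_0$:
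\begin{enumerate}[i.]
\item errors survive for all $p\in[\gamma,\underline p-\gamma]$;
\item errors are eliminated for all $p\in[\underline p+\gamma,\bar p-\gamma]$;
\item errors survive for all $p\in[\bar p+\gamma,1)$.
\end{enumerate}
\end{prop}

For small $\gamma$ all three intervals are nonempty, which gives the following.

\begin{corollary}\label{cor-conj}
The conjecture of \cite{BrMMS} that error elimination is monotone in the checking parameters is false. For every $k\geq3$ and $\eps\in(0,1)$, there are a regular attachment function and $p<p'<1$ such that $(p,k)$ eliminates errors and $(p',k)$ does not.
\end{corollary}

For example, take $k=3$, $\eps=1/2$ and $\beta=13.2$, so that $\underline p=2/3$ and $\bar p=0.9$. For small $\delta$, checking $80\%$ of new results eliminates all errors. Checking $60\%$, $95\%$ or $99.9\%$ of them does not.

To see why, consider a node of degree one near a head. It hardly matters whether its next hit is checked. An unchecked hit makes it prominent, and a check follows almost immediately. A faulty child serves this purpose as well as a sound one. But a faulty child is itself a head, so it does not add to the hidden part of the tree. Faulty children therefore speed up detection more than they speed up hidden growth, and catching them at birth removes this advantage.

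This does not conflict with the elimination theorem of \cite{BrMMS}, in which the required depth depends on the attachment function.

\section{Discussion}\label{discussion}

\subsection{Uniform Attachment}

The reversal uses two features: new faults keep arriving, and degree affects visibility. The theorem of \cite{BrMMS} for the simple process shows that the first is necessary on trees. A direct coupling shows that the second is necessary too.

\begin{prop}\label{prop-uniform}
Let $a$ be constant and $\eps\in(0,1)$. If $(p,k)$ eliminates errors, then so does every $(p',k')$ with $p'\geq p$ and $k'\geq k$.
\end{prop}

\subsection{The Smallest Sufficient Depth}

We now return to the attachment function of \cite{BMMS}. A potential that distinguishes ancestors by their number of children also sharpens the known results in this case.

\begin{prop}\label{prop-three}
Let $a(d)=d+1$ and $k\geq3$. Errors are eliminated whenever
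\[
p\geq\frac{98}{99-\eps}.
\]
This holds for every $\eps\in(0,1)$, and for the simple process with $\eps=0$.
\end{prop}

\cite{BMMS} prove that, under their checking rule, errors survive in the simple process with $a(d)=d+1$ and $k=2$ for every $p<1$. Hence:

\begin{corollary}
In the simple process of \cite{BMMS} with depth $k\geq2$, some $p<1$ eliminates errors if and only if $k\geq3$.
\end{corollary}

\section{Conclusions}\label{conclusions}

When attention depends on past use, checking more often can turn a process that eliminates all errors into one that does not. This happens at every error probability and every depth of at least three.

Several questions remain. Our counterexample needs an attachment function that rises steeply at small degrees, and we do not know whether elimination is monotone in $p$ for $a(d)=d+1$ and $\eps>0$. It varies $p$ at a fixed $k$, so it does not decide monotonicity in $k$ alone. Nor does it address the separate conjecture of \cite{BrMMS} on monotonicity in the number of parents. Finally, we have not optimized the bound on $p$ in Proposition \ref{prop-three}.

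\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\section{Proofs}

Except in the proof of Proposition \ref{prop-uniform}, we work with the family of one fresh \CF{} node. If infinitely many nodes are born in it, it never dies.

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-survival}.} \textbf{Part (i).} A \textit{shield} is a downward path $r_0,\dots,r_h$ of live \CT{} nodes of the family in which $r_0,\dots,r_{h-1}$ have each been hit exactly once and $r_h$ is fresh. The path is then the entire subtree of $r_0$, so distinct shields present at the same time have disjoint subtrees. A shield appears with positive probability: let each of the first $h+1$ hits be an unchecked \CT{} child of the newest node.

Start from a shield at time $0$. Let $T$ be the time of the next hit at one of $r_0,\dots,r_{h-1}$. Call a node \textit{sheltered} if it is $r_h$ or a \CT{} child of a sheltered node. Before $T$, checks at sheltered nodes fail by (R2). Checks in the family of a \CF{} child of a sheltered node stay in that family. Checks that start outside the subtree of $r_0$ do not enter it. So no sheltered node and no $r_i$ is removed before $T$, and the hit at time $T$ removes no sheltered node.

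It follows that $T$ is exponential with rate $h$. Up to time $T$, the sheltered nodes coincide with a branching process, independent of $T$, in which checks at sheltered nodes always fail. In that process the reproduction of a node depends only on its own hits and on the families of its \CF{} children. Hence different nodes reproduce independently and with the same law.

Define the offspring of the shield as the shields made of sheltered nodes at time $T$. Their subtrees are disjoint, and each evolves independently of everything outside it up to its own time $T$. By the strong Markov property, this defines a Galton--Watson process of shields. It suffices to show that its mean $m$ is infinite.

Let $\tau_1<\tau_2<\cdots$ be the ages at which a sheltered node has \CT{} children, and put $\mu=\E\sum_ie^{-h\tau_i}$. Let $s(t)>0$ be the probability that its subtree at age $t>0$ is a shield, and put $c_0=\int_0^\infty he^{-ht}s(t)\,dt>0$. Writing $b(v)$ for the birth time of a sheltered node $v$ and summing over generations,
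\[
m=\E\sum_v\int_{b(v)}^\infty he^{-ht}s(t-b(v))\,dt
=c_0\,\E\sum_ve^{-hb(v)}=c_0\sum_{n\geq0}\mu^n .
\]

To bound $\mu$, count only the following births. The node receives its first child at rate $\delta$. It must receive its second, at rate $1$, before the first child is hit, which happens at rate $\delta$. It then has degree at least two, and has \CT{} children at rate $\alpha\beta/\delta$, at least until one of the first two children is hit, which happens at rate $2\delta$. Therefore
\[
\mu\geq\frac{\delta}{h+\delta}\cdot\frac1{h+1+\delta}\cdot\frac{\alpha\beta/\delta}{h+2\delta}\geq1,
\]
and $m=\infty$.

\medskip
\noindent\textbf{Part (ii).} Follow a fresh head until it is removed or one of its children is hit. In the latter case give it no offspring. Otherwise its children are now fresh heads, and we take them as its offspring. This defines a Galton--Watson process.

By (R1), each hit at the head removes it with probability $\kappa$ and adds a child otherwise. When it has $i\geq1$ children, all fresh, the next hit in its subtree is at the head with probability $a(i)/(a(i)+i\delta)\geq(1+i\delta)^{-1}$. So the mean number of offspring is at least the sum in (ii), which exceeds one. \hfill$\blacksquare$

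\bigskip
Both elimination results use the next lemma. Suppose each live node of the family has a finite \textit{value} of at least one, determined by the history of hits. Removed nodes have value zero. For a live node $v$, let $D(v)$ be the expected rate of change of its value, plus the expected rate at which hits at $v$ create value in newborn children.

\begin{lemma}\label{lem}
If $D(v)\leq0$ always holds for every live $v$, the family dies almost surely.
\end{lemma}

\noindent\textbf{Proof.} The total value has drift $\sum_vD(v)\leq0$. Observed at successive hits, it is a nonnegative supermartingale, and hence almost surely bounded. So the number of live nodes is almost surely bounded.

Whenever there are between $1$ and $n$ live nodes, the next hit is a checked hit at a head with probability at least $\kappa a(0)/(na(n))$. Such a hit lowers the number of live nodes by one. The conditional probability of dying within $n$ further hits is therefore at least a positive constant depending only on $n$. L\'evy's zero--one law completes the proof. \hfill$\blacksquare$

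\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-elimination}.} Choose, in this order and independently of $\delta$:
\begin{itemize}
\item $g\in(0,h)$ and $W\geq2$ with $(\bar\alpha+1/W)\beta<g^2(1+g)$;
\item $L>2$ with $c:=h(1-2/L)>g$, and $K=L^hW$;
\item $\eta\in(0,1/h]$ with $(1-\underline\kappa)(1+\eta)\leq\underline\kappa$.
\end{itemize}
Put $\theta=\sqrt\delta$, $B=\beta/\delta$, $w_1=gW/\delta$ and $w_2=(1+g)w_1$. For all sufficiently small $\delta$,
\begin{equation}\label{small1}
\theta\leq\tfrac12,\qquad w_1\geq K,\qquad \delta L-\tfrac14B\theta\leq-1,\qquad 2K\delta\leq\tfrac12\eta,
\end{equation}
\begin{equation}\label{small2}
\max\Big\{g+\delta L,\ \ g+\frac{2\delta L}{g},\ \ \frac{\beta\,(\bar\alpha(1+\theta)+1/W)}{g(1+g)}\Big\}\leq c.
\end{equation}
We use $\alpha\geq\kappa>1/2$ throughout.

\medskip
\noindent\textbf{Step 1: Values.} Give each live node $x$ that has a \CT{} child the factor
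\[
F(x)=\begin{cases}
1+\theta&\text{if $x$ has at least two \CT{} children},\\
1+2\theta&\text{if $x$ has exactly one \CT{} child and some fresh \CF{} child},\\
L&\text{otherwise}.
\end{cases}
\]
Let $\psi(v)$ be the product of $F$ over the support of $v$. Give each live node the weight
\[
w(v)=\begin{cases}
W&\text{if }N(v)=0,\\
w_1&\text{if }N(v)=1,\\
w_2&\text{if $N(v)\geq2$ and $v$ has a \CT{} child},\\
w_2+LW&\text{if $N(v)\geq2$ and $v$ has no \CT{} child}.
\end{cases}
\]
A live node $v$ of depth $\ell$ has value
\[
V(v)=\begin{cases}
1&\text{if }\ell=0,\\
1+\eta\ell&\text{if $0<\ell<h$ and $v$ is fresh},\\
K&\text{if $0<\ell<h$ and $v$ is not fresh},\\
\psi(v)w(v)&\text{if }\ell\geq h.
\end{cases}
\]
Since $1+\eta h\leq W$ and $K\leq w_1$, we always have $1\leq V(v)\leq\psi(v)w(v)$.

By (R3), a removal that spares $v$ deletes an initial segment, possibly empty, of its support. This never raises $V(v)$. Apart from removals, a hit at another node can affect $V(v)$ only if $\ell\geq h$, and only by changing $F(x)$ for some $x$ in the support. Such a hit is at $x$ or at a fresh \CF{} child of $x$.

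\medskip
\noindent\textbf{Step 2: Nodes of depth $\ell<h$.} Hits elsewhere do not raise $V(v)$. A checked hit at $v$ removes it, and a newborn child of $v$ has value at most $L^hW=K$.

If $v$ is a head, a newborn child has value at most $1+\eta$, because $h\geq2$. The mean contribution of a hit at $v$ is at most $-\kappa+(1-\kappa)(1+\eta)\leq0$.

If $v$ is neither a head nor fresh, that mean is at most $-\kappa K+(1-\kappa)K\leq0$.

If $v$ is fresh and not a head, hits at $v$ contribute at most $2K\delta$ to $D(v)$. Its head has degree at least one, and so receives checked hits at rate at least $1/2$. Such a hit lowers the depth of $v$ by one and its value by $\eta$. By \eqref{small1}, $D(v)\leq2K\delta-\eta/2\leq0$.

\medskip
\noindent\textbf{Step 3: Nodes of depth $\ell\geq h$, hits elsewhere.} For $x$ in the support of $v$, let $\rho(x)V(v)$ be the contribution to $D(v)$ of hits at $x$ and at its fresh \CF{} children. These sets of hits are disjoint for different $x$.

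Suppose $F(x)=L$. Then $x$ has no fresh \CF{} child and is hit at rate at least one. Each hit either removes $x$ or lowers its factor to at most $2$. So $V(v)$ is multiplied by at most $2/L$, and $\rho(x)\leq-(1-2/L)$.

Suppose $F(x)=1+2\theta$. Then $x$ is hit at rate $B$. A \CF{} hit leaves $V(v)$ unchanged. A \CT{} hit multiplies it by at most $(1+\theta)/(1+2\theta)\leq1-\theta/2$. A hit at a fresh \CF{} child changes $F(x)$ only if there is exactly one such child. This occurs at rate $\delta$ and multiplies $V(v)$ by at most $L$. Hence $\rho(x)\leq\delta L-B\theta/4\leq-1$.

Suppose $F(x)=1+\theta$. This factor does not change while $x$ is live, so $\rho(x)\leq0$. If $x$ has depth less than $h$, hits at $x$ remove it at rate $\kappa B$, multiplying $V(v)$ by at most $1/(1+\theta)\leq1-\theta/2$. In that case $\rho(x)\leq-B\theta/4\leq-1$.

Thus $\rho(x)\leq0$ on the whole support, and $\rho(x)\leq-(1-2/L)$ on its first $h$ nodes. Hits at nodes other than $v$ therefore contribute at most $-cV(v)$ to $D(v)$.

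\medskip
\noindent\textbf{Step 4: Nodes of depth $\ell\geq h$, own hits.} A hit that removes $v$ contributes a negative amount. Otherwise, a newborn \CT{} child has value $\psi(v)F(v)W$, with $F(v)$ evaluated after the birth, and a newborn \CF{} child has value $1\leq\psi(v)$. We measure contributions in units of $\psi(v)$.

If $N(v)=0$, hits arrive at rate $\delta$ and contribute at most $w_1+LW$ each. The total is at most $(g+\delta L)w(v)$.

If $N(v)=1$, hits arrive at rate at most one and contribute at most $w_2-w_1+2LW$ each. The total is at most $(g+2\delta L/g)w(v)$.

If $N(v)\geq2$, hits arrive at rate at most $B$. A first \CT{} child contributes at most $LW-LW=0$, a later \CT{} child contributes $(1+\theta)W$, and a \CF{} child contributes at most $1$. The total is at most
\[
B\big(\bar\alpha(1+\theta)W+1\big)=\frac{\beta\,(\bar\alpha(1+\theta)+1/W)}{g(1+g)}\,w_2,
\]
and $w_2\leq w(v)$.

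By \eqref{small2}, hits at $v$ contribute at most $cV(v)$ in each case. With Step 3, this gives $D(v)\leq0$, and Lemma \ref{lem} applies. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-main}.} We have $h\geq2$. By \eqref{alphakappa}, $\kappa(\underline p)=1/2$ and $\alpha(\bar p)\beta=h^2(h+1)$. We may assume that $\gamma$ is small enough for the three intervals to be nonempty.

\textbf{Part (i).} Here $\kappa$ ranges over a compact subset of $(0,1/2)$. The sum in Proposition \ref{prop-survival}(ii) is continuous in $\kappa$, and increases to $(1-\kappa)/\kappa>1$ as $\delta\downarrow0$. By compactness, it exceeds one on the whole range for all small $\delta$.

\textbf{Part (ii).} Apply Proposition \ref{prop-elimination} with $\bar\alpha=\alpha(\bar p-\gamma)$ and $\underline\kappa=\kappa(\underline p+\gamma)$.

\textbf{Part (iii).} Here $\alpha\beta\geq\alpha(\bar p+\gamma)\beta>h^2(h+1)$. So Proposition \ref{prop-survival}(i) applies on the whole interval for all small $\delta$. \hfill$\blacksquare$

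\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-uniform}.} Build a tree of potential nodes in which every node has children at rate one forever. Mark each node other than the initial one as faulty with probability $\eps$, and give it an independent uniform variable $U\in[0,1]$. Run the processes with parameters $(p,k)$ and $(p',k')$ on this tree. In each, a potential node is born if its parent is live at that time, and it checks if $U$ is below the checking probability.

Call a node \textit{gone} if its potential birth time has passed and it is not live. In either process, a gone node that is not faulty has a gone parent. Indeed, it was either never born, or removed no earlier than its parent.

We show by induction over potential births that every node gone in the first process is gone in the second. Consider the potential birth of $v$. If its parent is gone in the first process, then $v$ is born in neither. Otherwise, nodes become gone in the first process only if $v$ performs a successful check there.

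In that case $v$ is also gone in the second process. Either it is not born there, or it performs a check that is at least as deep. This check succeeds, because each ancestor that is \PF{} in the first process is \PF{} in the second, and each faulty node is \CF{} or \PF{} in both. On the path removed in the first process, only the top node can be faulty. Moving up from $v$, the whole path is therefore gone in the second process.

So every node that is live in the second process is live in the first, and the claim follows. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{prop-three}.} We have $h\geq2$, and the condition on $p$ is equivalent to $\kappa\geq98/99$.

\medskip
\noindent\textbf{Step 1: Values.} A live node has type $S$ if it has exactly one \CT{} child, and type $H$ if it has more. Define
\[
f_S=\tfrac73,\quad f_H=\tfrac85,\qquad
\lambda_S=\tfrac65,\quad\lambda_H=1,\qquad
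t_S=\lambda_Sf_S=\tfrac{14}5,\quad t_H=\lambda_Hf_H=\tfrac85 .
\]
We write $f_x,\lambda_x,t_x$ for the numbers attached to the type of $x$. If $v$ has support $(x_0,\dots,x_{\ell-1})$, let $\psi(v)$ be the product of $t_{x_i}$ over its nodes with $i\leq1$ and of $f_{x_i}$ over its nodes with $i\geq2$. Put $w(v)=1$ if $v$ is fresh, and otherwise
\[
w(v)=\tfrac45\big(N(v)+1\big)+\tfrac{11}{15}\,\mathbf 1\{v\text{ has no \CT{} child}\}.
\]
The value of $v$ is $V(v)=\psi(v)w(v)\geq1$.

Set $\lambda_{x_i}=1$ for $i\geq\ell$. Deleting only $x_0$ from the support multiplies $\psi(v)$ by $\lambda_{x_2}/t_{x_0}\leq3/4$. Deleting its first $j\geq2$ nodes multiplies $\psi(v)$ by at most $\lambda_{x_j}\lambda_{x_{j+1}}/(t_{x_0}t_{x_1})\leq9/16$. Types change only from $S$ to $H$. Hence hits at other nodes never raise $V(v)$.

\medskip
\noindent\textbf{Step 2: Nodes of depth at most one.} A checked hit removes $v$. Any other hit raises $w(v)$ by at most $4/3$ and creates a child of value at most $\frac{14}5\psi(v)$. It thus contributes at most $5V(v)$. Since $-\kappa+5(1-\kappa)\leq0$, we get $D(v)\leq0$.

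\medskip
\noindent\textbf{Step 3: Nodes of depth at least two, own hits.} Hits at $v$ arrive at rate at most $N(v)+1$. In units of $\psi(v)$, a hit that does not remove $v$ contributes at most:
\[
\begin{array}{c|ccc}
&\text{first \CT{} child}&\text{later \CT{} child}&\text{\CF{} child}\\ \hline
N(v)=0&\frac35+\frac73=\frac{44}{15}&\text{--}&\frac35+\frac{11}{15}+1=\frac73\\[3pt]
N(v)\geq1&\frac45-\frac{11}{15}+\frac73=\frac{12}5&\frac45+\frac85=\frac{12}5&\frac45+1=\frac95
\end{array}
\]
In both rows, hits at $v$ contribute at most $3V(v)$ to $D(v)$.

\medskip
\noindent\textbf{Step 4: Nodes of depth at least two, hits elsewhere.} Write $x=x_0$ and $y=x_1$. We keep three disjoint kinds of hits.

First, a checked hit at $x$, or at a \CT{} child of $x$ other than $y$, deletes exactly $x$ from the support. These hits have rate at least $\kappa R_x$, where $R_S=2$ and $R_H=3+1=4$.

Second, a checked hit at $y$ deletes exactly $x$ and $y$. These have rate at least $\kappa C_y$, where $C_S=2$ and $C_H=3$.

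Third, let $n\in\{0,1,2\}$ be the number of indices $i\in\{2,3\}$ such that $i<\ell$ and $x_i$ has type $S$. Each such node receives \CT{} hits at rate at least $2\alpha\geq2\kappa$. A hit of this kind removes it or changes its type to $H$, and so multiplies $\psi(v)$ by at most $\max\{9/16,f_H/f_S\}=24/35$.

Hits at other nodes therefore contribute at most $-\kappa\,\Gamma\, V(v)$, where
\[
\Gamma=R_x\Big(1-\frac{\lambda_{x_2}}{t_x}\Big)+C_y\Big(1-\frac{\lambda_{x_2}\lambda_{x_3}}{t_xt_y}\Big)+\frac{22}{35}\,n .
\]
Let $\Gamma_0$ be the value of $\Gamma$ when $n=0$. Raising $\lambda_{x_2}$ from $1$ to $6/5$, with $\lambda_{x_3}=1$, lowers the sum of the first two terms by $\Delta=R_x/(5t_x)+C_y/(5t_xt_y)$. The values are:
\[
\begin{array}{c|cccc}
\text{types of }(x,y)&(S,S)&(S,H)&(H,S)&(H,H)\\ \hline
\Gamma_0&297/98&405/112&171/56&213/64\\
\Delta&19/98&31/112&33/56&47/64
\end{array}
\]
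In every column $\Gamma_0\geq297/98$. In the first three columns $\Delta<22/35$, and in the last $\Gamma_0-\Delta+22/35>3.2>297/98$. Raising $\lambda_{x_3}$ from $1$ to $6/5$ lowers the second term by at most
\[
\frac{3\cdot(6/5)}{5\cdot(8/5)^2}=\frac9{32},
\]
which is less than the accompanying gain of $22/35$. Hence $\Gamma\geq297/98$ in all cases, and
\[
\kappa\Gamma\geq\frac{98}{99}\cdot\frac{297}{98}=3 .
\]
With Step 3, this gives $D(v)\leq0$, and Lemma \ref{lem} applies. \hfill$\blacksquare$

\end{document}
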